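\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{que}[equation]{Question}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\lten}{\otimes^{\boldsymbol{L}}}
\newcommand{\mcal}[1]{\mathcal{#1}}
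\newcommand{\z}{\mathbf{Z}}
\newcommand{\hyp}{\mathbf{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\WW}{\mathbb{W}}

\title[Square of recollements and Calabi-Yau algebras]
{Square of recollements and fractionally Calabi-Yau algebras with infinite outer automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16E35, 16G10, 18G80, 14F08}

\begin{document}

\begin{abstract}
We construct, over any algebraically closed field, fractionally Calabi-Yau algebras of finite global dimension whose outer automorphism groups contain tori of arbitrarily large dimension. This answers a question of Chan, Darp\"o, Iyama and Marczinzik. No twist is needed: in characteristic different from $2$ the Serre functor satisfies $\nu^2\simeq[10]$.
First, we attach a square of recollements to a tiling of the hyperbolic plane.
Second, we let a surface group act on it and, by Fourier-Mukai transforms, on a quotient of an abelian surface.
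Third, we find an invariant tilting subcategory in a tensor product of these categories.
Finally, we pass to the quotient, and deduce that the periodicity conjecture fails for orbit algebras of repetitive categories.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Recollements go back to Beilinson, Bernstein and Deligne \cite{BBD}. Iyama, Kato and Miyachi \cite{IKM} studied chains of recollements which close up.

\begin{defn}
A pair $(\mcal U,\mcal V)$ of full triangulated subcategories of a triangulated category is a \emph{stable $t$-structure} if $\Hom(\mcal U,\mcal V)=0$ and each object is an extension of an object of $\mcal V$ by an object of $\mcal U$. A family $(\mcal U_i)_{i\in\z/l}$ is an \emph{$l$-gon of recollements} if each $(\mcal U_i,\mcal U_{i+1})$ is a stable $t$-structure. A $4$-gon is called a \emph{square}.
\end{defn}

Their general source of polygons is the Calabi-Yau property. If the Serre functor satisfies $S^\ell\simeq[m]$, then each functorially finite thick subcategory is a vertex of an $l$-gon with $l\mid 2\ell$ \cite[Proposition 2.5]{IKM}. Polygons were later described by their gluing functors, in \cite{HLS} for squares and in \cite{DKS} in general.

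Let $A$ be a finite dimensional algebra of finite global dimension, and $\nu=-\lten_ADA$ the Serre functor of $\Db(\fmod A)$. One calls $A$ \emph{$(m/\ell)$-Calabi-Yau} if $\nu^\ell\simeq[m]$, and \emph{twisted} $(m/\ell)$-Calabi-Yau if this holds up to an automorphism of $A$. The twisted condition already produces polygons. Herschend and Iyama \cite{HI} asked whether it implies that $A$ is fractionally Calabi-Yau, that is, whether the twist has finite order in the outer automorphism group $\Out(A)$. Chan, Darp\"o, Iyama and Marczinzik showed that this problem is equivalent to the periodicity conjecture for trivial extension algebras. They settled it for incidence algebras of bounded posets, where $\Out(A)$ is finite, and asked the following.

\begin{que}[{\cite[Question 1.10]{CDIM}}]\label{question}
Is $\Out(A)$ finite whenever $A$ has finite global dimension and is (twisted) fractionally Calabi-Yau?
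\end{que}

This is the analogue of the fact that no connected linear algebraic group acts non-trivially on a smooth complex projective variety with torsion canonical bundle. We show that the answer is negative, even under the stronger, untwisted hypothesis. Throughout, $k$ is an algebraically closed field, and
\[
\ell=2\ \text{ if }\operatorname{char}k\neq2,\qquad \ell=6\ \text{ if }\operatorname{char}k=2 .
\]

\begin{thm}[Theorem \ref{main}]
For arbitrarily large $h$ there is a connected finite dimensional $k$-algebra $A$ of finite global dimension such that
\[
(DA)^{\lten_A\ell}\simeq A[5\ell]
\]
in the derived category of bimodules, $\Out(A)$ contains $(k^\times)^{2h}$, and $\dim_k\HH^1(A)\geq2h$.
\end{thm}

The algebra $A$ is the quotient of a locally bounded category by the fundamental group of a closed surface of genus $h$, and the torus is the character group of this group. The twist of such a quotient is a character of the group, and we prove that it can be made trivial. The question of Herschend and Iyama itself is not decided here. The theorem shows that it cannot be decided by bounding $\Out(A)$.

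In Section \ref{sec:tilt}, we prepare two general lemmas, on tilting subcategories and on quotients by surface groups.

In Section \ref{sec:square}, we attach a dg category $\mcal B$ to a tiling of the hyperbolic plane with symmetry group $W$.

\begin{thm}[Theorem \ref{base}]
The category $\per\mcal B$ has a square of recollements, its Serre functor satisfies $S^2\simeq[2]$, and $W$ acts on it up to shifts.
\end{thm}

The category $\mcal B$ extends a graded gentle category by band objects, one for each vertex of the tiling. It was suggested by the surface models of gentle algebras \cite{HKK,LP}, by Fukaya categories of orbifold surfaces \cite{AP,BSW}, and by the description of weighted projective lines as orders \cite{IL}. The proofs do not use these theories.

The negative curvature of the plane prevents us from removing the shifts in the action of $W$. In Section \ref{sec:fibre}, we recall a second action with the same defect, the action of $\Sp(4,\z)$ on the derived category of an abelian surface \cite{Mu2,Or,Po}. We transfer it to a quotient stack $Y$ which has a tilting bundle.

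In Section \ref{sec:tensor}, we combine the two actions along an arithmetic Fuchsian group, so that the shifts cancel. The main step is to obtain an ordinary algebra rather than a dg algebra.

\begin{thm}[Theorem \ref{tilting}]
Let $R$ be the endomorphism algebra of the tilting bundle on $Y$. A surface group acts on $\per(\mcal B\otimes R\otimes R)$ and preserves a tilting subcategory.
\end{thm}

Here we use the universal extensions of Hille and Perling \cite{HP}.

In Section \ref{sec:main}, we prove the main theorem and give applications. Enomoto \cite{En} disproved the periodicity conjecture by modifying a weighted surface algebra. We obtain counterexamples in the class of orbit algebras, where \cite{CDIM} gives positive results.

\begin{cor}[Corollary \ref{periodicity}]
Assume that $k$ is not algebraic over a finite field. Then there is a fractionally Calabi-Yau algebra $A$ of finite global dimension whose repetitive category has an orbit algebra which is twisted periodic but not periodic.
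\end{cor}

The Appendix provides the Fuchsian group and the tilting bundle.

\section{Tilting subcategories and surface groups}\label{sec:tilt}

We put $D=\Hom_k(-,k)$, $\Hom^n(X,Y)=\Hom(X,Y[n])$ and $\Hom^*=\bigoplus_n\Hom^n$. The cocone of a morphism is its cone shifted by $[-1]$. For a small dg category $\mcal D$, we denote by $\per\mcal D$ the perfect derived category of right modules, and identify objects of $\mcal D$ with representable modules. Autoequivalences of $\per\mcal D$ are always given by invertible bimodules, and their isomorphisms are isomorphisms in the derived category of bimodules. In our examples the Serre functor $S$ is given by the bimodule $D\mcal D$. It is compatible with tensor products and Morita equivalences.

\begin{defn}\label{chi}
Assume $S^\ell\simeq[m]$ and $\HH^0(\mcal D)=k$. The space of bimodule morphisms $\mathrm{Id}\to S^\ell[-m]$ is one-dimensional, and Morita equivalences act on it by transport of structure. We denote by $\chi$ the resulting character of the group of isomorphism classes of autoequivalences. The shift acts through the sign rule, so $\chi([1])=\pm1$.
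\end{defn}

The following is a version of the construction in \cite{HP}.

\begin{lem}\label{universal}
Let $(\Delta_v)_{v\in V}$ be objects of a Hom-finite Krull-Schmidt triangulated category, and let $\lev:V\to\{1,\dots,r\}$ be a map. Assume:
\begin{enumerate}
\item[(a)] $\Hom^*(\Delta_v,\Delta_w)=0$ if $v\neq w$ and $\lev v\geq\lev w$.
\item[(b)] $\Hom^n(\Delta_v,\Delta_v)=0$ for $n\neq0$, and $\Hom^n(\Delta_v,\Delta_w)=0$ for $n\neq0,1$.
\item[(c)] For each $v$, we have $\Hom^*(\Delta_v,\Delta_w)=0=\Hom^*(\Delta_w,\Delta_v)$ for almost all $w$.
\end{enumerate}
Let $\preceq$ be the order generated by the relations $v\preceq w$ for $\Hom^*(\Delta_v,\Delta_w)\neq0$. Then there are objects $P_v$ with the following properties.
\begin{enumerate}
\item $P_v$ is an iterated extension of $\Delta_v$ and objects of $\add\{\Delta_w\mid w\succ v\}$, and $\Delta_v\in\thick\{P_w\mid w\succeq v\}$.
\item $\Hom^n(P_v,P_w)=0$ for $n\neq0$, and the family $(P_v)$ satisfies \textup{(c)}.
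\item If an autoequivalence $F$ satisfies $F\Delta_v\simeq\Delta_{\sigma v}$ for a level preserving permutation $\sigma$, then $FP_v\simeq P_{\sigma v}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $i=\lev v$ and $X_i=\Delta_v$. For $j>i$, take a minimal left approximation $X_{j-1}\to E_j[1]$ with respect to $\add\{\Delta_w[1]\mid\lev w=j\}$, and complete it to a triangle $E_j\to X_j\to X_{j-1}\to E_j[1]$. We have $\Hom^1(E_j,\Delta_w)=0$ for $\lev w\leq j$. By induction, $\Hom^1(X_j,\Delta_w)=0$ for $\lev w\leq j$.

Put $P_v=X_r$. Then (1) follows by descending induction on the level. By (b), $\Hom^n(P_v,P_w)=0$ for $n\neq0,1$, and it vanishes for $n=1$ by construction. Each element of $V$ is comparable with only finitely many others, which gives the rest of (2). The uniqueness of minimal approximations gives (3).
\end{proof}

By a \emph{surface group} we mean the fundamental group of a closed orientable surface of genus at least two.

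\begin{lem}\label{descent}
Let $\mcal A$ be a locally bounded $k$-category with centre $k$, whose simple modules have finite projective dimension. Assume that $(D\mcal A)^{\lten\ell}\simeq\mcal A[m]$ as complexes of bimodules. Let $\Gamma$ be a surface group with a homomorphism to the group of isomorphism classes of $k$-linear autoequivalences of $\mcal A$. Assume that $\Gamma$ acts freely on the objects with finitely many orbits, and that $\chi$ is trivial on $\Gamma$.

Then there is a connected finite dimensional algebra $A$ of finite global dimension with $(DA)^{\lten_A\ell}\simeq A[m]$, and there are embeddings
\[
\Hom(\Gamma,k^\times)\hookrightarrow\Out(A),\qquad\Hom(\Gamma,k)\hookrightarrow\HH^1(A).
\]
\end{lem}

\begin{proof}
The obstruction to lifting the homomorphism to a coherent action lies in $H^3(\Gamma,k^\times)=0$. Since the action on objects is free, we may then assume that it is strict. Let $P$ be the sum of representatives of the orbits, and put
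\[
A=\mcal A/\Gamma=\bigoplus_{\gamma\in\Gamma}A_\gamma,\qquad A_\gamma=\mcal A(P,\gamma P).
\]
The category $\mcal A$ is connected because its centre is $k$, and so $A$ is connected. The push-down functor is exact and preserves projective and simple modules. Hence $A$ has finite global dimension.

The complex $(DA)^{\lten_A\ell}$ is the push-down of the $\Gamma$-equivariant complex $(D\mcal A)^{\lten\ell}$. The latter has only one non-zero cohomology bimodule $H$, in degree $-m$. The group $\Gamma$ acts on the space of bimodule maps $\mcal A\to H$ by $\chi$. Thus an isomorphism $\mcal A\to H$ is equivariant, and $(DA)^{\lten_A\ell}\simeq A[m]$.

A character $t$ of $\Gamma$ defines the automorphism $a\mapsto t(\gamma)a$ $(a\in A_\gamma)$. Suppose that it is conjugation by $u=\sum u_\gamma$. Then $u_1a=t(\gamma)au_1$ for $a\in A_\gamma$. The element $u_1$ is invertible, since $A_\gamma$ lies in the radical for $\gamma\neq1$. It commutes with $A_1$, so it acts on each indecomposable summand $x$ of $P$ with a single eigenvalue $c_x\in k^\times$. If $\mcal A(x,\gamma y)\neq0$, then $c_y=t(\gamma)c_x$. Therefore the function $\gamma y\mapsto t(\gamma)^{-1}c_y$ on the objects of $\mcal A$ is constant, and $t=1$. The additive version of this argument applies to the derivations defined by $t\in\Hom(\Gamma,k)$.
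\end{proof}

\section{A square of recollements on the hyperbolic plane}\label{sec:square}

Let $\hyp$ be the oriented hyperbolic plane, and $Q_0\subset\hyp$ a convex quadrilateral with angle sum $\pi$. Number its sides $1,\dots,4$ counterclockwise, and let $s_i$ be the half-turn about the midpoint of the $i$-th side. By Poincar\'e's polygon theorem, $Q_0$ is a fundamental domain of the group
\[
W=\langle s_1,s_2,s_3,s_4\mid s_i^2=1,\ c^2=1\rangle,\qquad c=s_1s_2s_3s_4 .
\]
We identify the tile $wQ_0$ with $w\in W$. A tile $Q$ has sides $e_1(Q),\dots,e_4(Q)$, and $e_i(Q)=e_i(Qs_i)$. We call $i$ the \emph{level} of this edge. Coincidences of tiles and edges will be excluded by the following fact:
\begin{equation}\label{abel}
s_1,s_2,s_3,s_4\ \text{form a basis of}\ W^{\mathrm{ab}}\simeq(\z/2)^4 .
\end{equation}

The corner of $Q$ between $e_4(Q)$ and $e_1(Q)$ is called \emph{marked}, and its vertex is denoted by $f(Q)$. Eight tiles meet at $f=f(Q)$. Exactly two of them have their marked corner at $f$, namely $Q$ and $Q^*:=Qc$. They are exchanged by the half-turn about $f$. By \eqref{abel}, no side of $Q$ lies on a common tile with a side of $Q^*$.

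Consider the quiver whose vertices are the edges of the tiling, with an arrow $e_i(Q)\to e_{i+1}(Q)$ for each tile $Q$ and $i=1,2,3$. Let $p_Q:e_1(Q)\to e_4(Q)$ be the path of length three in $Q$. The eight edges at $f$ are, in clockwise order,
\[
a_1,a_2,a_3,a_4,b_1,b_2,b_3,b_4,
\]
where the index is the level, $b_1,a_4$ are sides of $Q$, and $a_1,b_4$ are sides of $Q^*$. We have four paths
\[
r_Q:a_1\to a_2\to a_3\to a_4,\quad r_{Q^*}:b_1\to b_2\to b_3\to b_4,\quad p_Q:b_1\to a_4,\quad p_{Q^*}:a_1\to b_4 .
\]
The six arrows in $r_Q$ and $r_{Q^*}$ lie in the six other tiles at $f$. For a function $d$ from the arrows to an abelian group, extended additively to paths, put
\[
\partial d(f)=d(r_Q)+d(r_{Q^*})-d(p_Q)-d(p_{Q^*}).
\]
The four paths bound a disc, and these discs form a cell decomposition of $\hyp$. Hence $d$ is a coboundary if $\partial d=0$.

In this section we fix an integer valued function $d$ such that
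\begin{equation}\label{face}
\partial d(f)=4\quad\text{for every vertex }f .
\end{equation}

\begin{defn}
Let $\mcal G$ be the graded path category of the quiver, with degrees $d$, modulo the relations that arrows of different tiles compose to zero. It has a basis consisting of the identities and the non-trivial paths lying in a single tile. We regard it as a dg category with zero differential.

For a tile $Q$, let $U_Q$ be the four-dimensional uniserial module supported on the sides of $Q$. Let $N_Q$ be the twisted complex formed by shifts of $a_1,\dots,a_4$, whose differential consists of the arrows of $r_Q$. Both are defined up to shift. Let $M_f$ be the twisted complex obtained from $N_Q\oplus N_{Q^*}$ by adding $p_Q$ and $p_{Q^*}$ to the differential.
\end{defn}

A morphism $x\to y$ of degree $n$ has degree one as a morphism $x[\sigma]\to y[\sigma']$ exactly when $\sigma'=\sigma+n-1$. Thus \eqref{face} is the condition under which the eight shifts in $M_f$ can be chosen consistently. They are unique up to a common constant, which we fix arbitrarily.

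The category $\mcal G$ is directed with finitely many levels, and each object has non-zero morphisms with only finitely many objects. Hence a module is perfect if and only if its total cohomology is finite dimensional, and $D\mcal G$ gives a Serre functor $S_{\mcal G}$. The same will apply to $\mcal B$ below.

\begin{lem}\label{strings}
The following hold.
\begin{enumerate}
\item Up to shift, $N_Q\simeq U_Q$ and $S_{\mcal G}U_Q\simeq U_{Q^*}$.
\item Let $Q,\bar Q$ be the tiles containing an edge $e$, and shift $U_Q,U_{\bar Q}$ so that their values at $e$ have degree zero. Then there is a triangle $e\to U_Q\oplus U_{\bar Q}\to S_{\mcal G}e\to e[1]$ in which both components of the first morphism are non-zero.
\item Let $f=f(Q)$. The space $\Hom^*(e,M_f)$ is zero unless $e$ is a side of $Q$ or $Q^*$. In that case it has a basis $y_e$, given by the path from $e$ to $a_4$ in $Q$, or to $b_4$ in $Q^*$, respectively.
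\item $\Hom^*(M_f,M_f)=k\oplus k[-1]$, and $\Hom^*(M_f,M_g)=0$ for $f\neq g$. Composition gives a perfect pairing of $\Hom^*(e,M_f)$ and $\Hom^*(M_f,e)$ with values in $\Hom^1(M_f,M_f)$.
\item Let $\theta$ be the automorphism of $\mcal G$ which rescales the arrows by a $k^\times$-valued function $t$. If $\theta M_f\simeq M_f$, then $\partial t(f)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Composition with $a_j\to a_{j+1}$ kills exactly the non-trivial paths ending at $a_j$ in the other tile containing $a_j$. For $j=1$ there are none, and for $j>1$ they are the paths which factor through $a_{j-1}\to a_j$. Thus $N_Q$ is a resolution of $U_Q$. Dually, $\Hom(N_Q,-)$ is quasi-isomorphic to the left module spanned by the paths starting at $a_1$ in $Q^*$. Its dual is $U_{Q^*}$.

(2) The diagonal map $e\to U_Q\oplus U_{\bar Q}$ is injective. Its cokernel has one basis vector at $e$ and one at each side of $Q$ or $\bar Q$ of higher level. It is isomorphic to $D\mcal G(e,-)$.

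(3) If $e$ is a side of $Q$, then $e\neq a_1$. So $\Hom(e,N_Q)$ is a subcomplex of $\Hom(e,M_f)$, and the quotient $\Hom(e,N_{Q^*})$ is acyclic by (1). The case of $Q^*$ is symmetric. For any other $e$, the complex is the direct sum of these two acyclic complexes.

(4), (5) Two distinct edges at $f$ lie on a common tile only if they are adjacent. Thus $\Hom(M_f,M_f)$ is the cellular cochain complex of an octagon, with the eight identities in degree zero and the eight components of the differential in degree one. Similarly, $\Hom(\theta M_f,M_f)$ is this complex with coefficients in a local system of rank one and monodromy $\partial t(f)^{\pm1}$. This proves (5) and the first claim of (4).

Dually to (3), $\Hom^*(M_f,e)$ is zero unless $e$ is a side of $Q$ or $Q^*$. For a side of $Q$, it has as a basis the path $b_1\to e$. Its composite with $y_e$ is $p_Q$, which generates $\Hom^1(M_f,M_f)$. The same holds for $Q^*$.

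Finally, let $g=f(Q')\neq f$. By (3), the cohomology of $M_g$ is the direct sum of shifts of $U_{Q'}$ and $U_{Q'^*}$. Filter $\Hom(M_f,M_g)$ by the levels of the summands of $M_f$. The first page of the spectral sequence is the sum of the values of $H^*M_g$ at the edges at $f$, and its differential is given by the six arrows at $f$. Each of $Q',Q'^*$ has either no side at $f$, or two sides at $f$ joined by one of these arrows. Hence the second page is zero.
\end{proof}

The degrees of the $y_e$ can be read off from the shifts in $M_f$. For an arrow $\alpha:e\to e'$ of $Q$ or $Q^*$, and for the path $r_{Q^*}$, we have
\begin{equation}\label{ydeg}
|y_e|=d(\alpha)+|y_{e'}|,\qquad |y_{b_1}|=d(r_{Q^*})+|y_{b_4}|-2 .
\end{equation}

Let $e$ be an edge with tiles $Q,\bar Q$, and put $f=f(Q)$, $\bar f=f(\bar Q)$. These vertices are distinct by \eqref{abel}. Whenever we consider a single edge $e$, we shift $M_f$ and $M_{\bar f}$ so that the morphisms $y_e$ have degree zero.

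\begin{prop}\label{rotation}
The cocone of $e\to M_f\oplus M_{\bar f}$ is isomorphic to $S_{\mcal G}^2e[-2]$.
\end{prop}

\begin{proof}
Let $J$ be the cocone of $e\to N_Q\oplus N_{\bar Q}$, so that $J\simeq S_{\mcal G}e[-1]$ by Lemma \ref{strings} (2). Put $N=(N_{Q^*}\oplus N_{\bar Q^*})[-1]$. The cocone in question is the twisted complex $J\oplus N$ with differential
\[
\begin{pmatrix}\delta_J&\varepsilon\\ \kappa&\delta_N\end{pmatrix},
\]
where $\varepsilon$ is given by $p_Q,p_{\bar Q}$ and $\kappa$ by $p_{Q^*},p_{\bar Q^*}$.

Since $e$ is a side of neither $Q^*$ nor $\bar Q^*$, Serre duality gives $\Hom^*(N,J)=0$. So $\varepsilon=\delta_Jh-h\delta_N$ for a morphism $h:N\to J$ of degree zero. The components of $\kappa$ end at $e_4(Q^*),e_4(\bar Q^*)$. These edges have the highest level, and do not occur in $J$ by \eqref{abel}. Hence $h\kappa=0$. The components of $\kappa$ start at $e_1(Q^*),e_1(\bar Q^*)$. These have the lowest level and do not occur in $N$. Hence $\kappa h=0$. Conjugation by $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ therefore removes $\varepsilon$ and changes nothing else. We are left with the cocone of
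\[
\kappa:J\to N_{Q^*}\oplus N_{\bar Q^*}.
\]

The first component of $\kappa$ is non-zero in the derived category. Indeed, its restriction to $N_Q[-1]\subset J$ is $p_{Q^*}$. This spans the complex $\Hom(N_Q,U_{Q^*})$, since $a_1$ is the only side of $Q^*$ occurring in $N_Q$. The second component is non-zero by symmetry.

By Lemma \ref{strings} (1), the space $\Hom^*(S_{\mcal G}e,U_{Q^*})$ is a shift of $\Hom^*(e,U_Q)$, so it is one-dimensional. The same holds for $\bar Q$. Thus $\kappa$ is isomorphic to the image of $e\to U_Q\oplus U_{\bar Q}$ under $S_{\mcal G}[-1]$. By Lemma \ref{strings} (2), its cocone is $S^2_{\mcal G}e[-2]$.
\end{proof}

\begin{defn}
Let $V$ be the set of all edges and vertices of the tiling, and give the vertices level $5$. Let $\mcal B$ be the dg category with object set $V$ which contains $\mcal G$ as a full subcategory, and has
\[
\mcal B(e,f)=\Hom(e,M_f),\qquad\mcal B(f,f)=k,
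\]
and no other morphisms. We denote its Serre functor by $S$.
\end{defn}

Let $\mcal U_1\subset\per\mcal B$ be the thick subcategory generated by the vertices, and $\mcal U_2=\per\mcal G$ the one generated by the edges. Then $(\mcal U_1,\mcal U_2)$ is a stable $t$-structure. The restriction $j^!:\per\mcal B\to\per\mcal G$ is right adjoint to the inclusion, and $j^!f=M_f$. Let $f'$ be the cone of $M_f\to f$. It is the simple module at $f$. The objects $f'$ generate $\mcal U_3:=\mcal U_2^\perp=\operatorname{Ker}j^!$, and $j^!$ is fully faithful on $\mcal U_4:=\mcal U_3^\perp$.

\begin{prop}\label{objects}
We have $S^2x\simeq x[2]$ for every $x\in V$.
\end{prop}

\begin{proof}
Clearly $Sf=D\mcal B(f,-)\simeq f'$. The triangle $M_f\to f\to f'$ and Lemma \ref{strings} (4) give
\[
\Hom^*(f',f)=k[-2],\quad\Hom^*(f',g)=0\ \ (g\neq f),\quad\Hom^*(f',e)=\Hom^*(M_f[1],e).
\]
They also show that composition pairs $\Hom^*(f',x)$ and $\Hom^*(x,f)$ perfectly into $\Hom^2(f',f)$, for every $x\in V$. Hence $Sf'\simeq f[2]$, and $S^2f\simeq f[2]$.

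Let $e$ be an edge, and $e^\circ$ the cocone of $e\to f\oplus\bar f$, with the shifts used in Proposition \ref{rotation}. Then $e^\circ\in{}^\perp\mcal U_1$, so $Se^\circ\in\mcal U_1^\perp=\mcal U_2$. Since $\Hom^*(e^\circ,Z)=\Hom^*(e,Z)$ for $Z\in\mcal U_2$, we get $Se^\circ\simeq S_{\mcal G}e$. Consequently $S^2e^\circ$ lies in $S\mcal U_2=\mcal U_4$, and $j^!S^2e^\circ\simeq S_{\mcal G}^2e$.

On the other hand, $\Hom^*(g',e^\circ)=D\Hom^*(e^\circ,g[2])=0$ for each vertex $g$, so $e^\circ\in\mcal U_4$. By Proposition \ref{rotation}, $j^!e^\circ\simeq S^2_{\mcal G}e[-2]$. Therefore $S^2e^\circ\simeq e^\circ[2]$.

The functor $S^2[-2]$ preserves $\mcal U_1$, hence also $\mcal U_2$. As $e$ is the $\mcal U_2$-part of $e^\circ$ for the stable $t$-structure $(\mcal U_1,\mcal U_2)$, it fixes $e$.
\end{proof}

The next lemma lets us pass from objects to functors.

\begin{lem}\label{rigid}
We have $\HH^n(\mcal B)=0$ for $n<0$, and $\HH^0(\mcal B)=k$. An autoequivalence $\Phi$ of $\per\mcal B$ with $\Phi x\simeq x$ for all $x\in V$ is isomorphic to the identity.
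\end{lem}

\begin{proof}
We use a strictly unital minimal $A_\infty$-model of $\mcal B$. Its non-identity basis morphisms are the paths in tiles and the $y_e$. We assign to each of them a tile: for $y_e:e\to f$ it is the tile containing $e$ which is marked at $f$.

An elementary reduced Hochschild cochain with $n\geq1$ arguments sends a sequence $x_0\to\dots\to x_n$ of such morphisms to a basis morphism $x_0\to x_n$. Let $Q_1,\dots,Q_n$ be the tiles of the arguments, and $Q$ the tile of the value. Then
\[
Q_1\in Q\{1,s_{\lev x_0}\},\qquad Q_{j+1}\in Q_j\{1,s_{\lev x_j}\}.
\]
Moreover $Q\in Q_n\{1,s_{\lev x_n}\}$ if $x_n$ is an edge, and $Q_n\in Q\{1,c\}$ if $x_n$ is a vertex. The levels of the $x_j$ are distinct, so \eqref{abel} leaves two cases. Either all $Q_j$ equal $Q$, or $n=4$ and the sequence is $r_{Q^*}$ followed by $y_{b_4}$. By \eqref{ydeg}, the cochain has total degree $n$ in the first case, and $4-2=2$ in the second.

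So there are no cochains of negative degree, and those of degree zero are scalar functions on $V$. This gives the first assertion, since $\mcal B$ is connected.

Represent $\Phi$ by a strictly unital $A_\infty$-functor which is the identity on objects. Its components with $n\geq2$ arguments are cochains of total degree one, so they vanish. Thus $\Phi$ rescales the basis morphisms. Its restriction to $\mcal G$ fixes $M_f=j^!f$. By Lemma \ref{strings} (5), the scalars on the arrows form a coboundary, and we may assume that they are $1$. The scalars on the $y_e:e\to f$ then define an automorphism of the $\mcal G$-module $M_f$. Since $\Hom(M_f,M_f)=k$, they do not depend on $e$. Hence $\Phi$ is isomorphic to the identity.
\end{proof}

Let $\WW$ be the group of isomorphism classes of autoequivalences $F$ for which there is $w\in W$ such that $Fx$ is a shift of $wx$ for every $x\in V$.

\begin{thm}\label{base}
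We have $S^2\simeq[2]$, and $(\mcal U_1,\mcal U_2,\mcal U_3,\mcal U_4)$ is a square of recollements in $\per\mcal B$. The group $\WW$ is a central extension of $W$ by the group $\z$ of shifts.
\end{thm}

\begin{proof}
The first claim follows from Proposition \ref{objects} and Lemma \ref{rigid}. The second follows because $(\mcal U_1,\mcal U_2)$ and $(\mcal U_2,\mcal U_3)$ are stable $t$-structures and $S\mcal U_i=\mcal U_{i+2}$.

Let $w\in W$. By \eqref{face}, there are integers $n_e$ with $d(w\alpha)-d(\alpha)=n_{e'}-n_e$ for every arrow $\alpha:e\to e'$. Then $e\mapsto(we)[n_e]$ defines an autoequivalence of $\per\mcal G$. It sends each $M_f$ to a shift of $M_{wf}$, and so extends to an element of $\WW$ over $w$.

If $F\in\WW$ lies over $1$, then $Fx\simeq x[n_x]$. The integer $n_x$ is constant, because $\mcal B$ is connected and its graded Hom spaces are at most one-dimensional. By Lemma \ref{rigid}, $F$ is a shift.
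\end{proof}

\section{Autoequivalences of a quotient of an abelian surface}\label{sec:fibre}

Put $n=4$ if $\operatorname{char}k\neq2$, and $n=3$ otherwise. Let $E$ be an elliptic curve with a group $\mu$ of automorphisms which is cyclic of order $n$. Let $\mu$ act diagonally on $X=E\times E$, and put $Y=[X/\mu]$. Thus $\Db(Y)$ is the derived category of $\mu$-equivariant coherent sheaves on $X$. The canonical bundle of $Y$ is given by the square of a faithful character of $\mu$. Hence
\begin{equation}\label{serreY}
S_Y^\ell\simeq[2\ell].
\end{equation}
By Proposition \ref{bundle}, $Y$ has a tilting bundle $T$, and $R=\End(T)$ has finite global dimension and centre $k$. We identify $\Db(Y)$ with $\per R$. We also fix an equivariant ample line bundle $\mcal L$.

We use the following results of Orlov, which hold in any characteristic \cite[Corollary 2.13, Propositions 2.15, 3.2, 3.3]{Or}. A point $(a,\alpha)\in X\times\widehat X$ acts on $\Db(X)$ by translation by $a$ and tensor product with $\alpha$.
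\begin{itemize}
\item Conjugation by an autoequivalence $g$ of $\Db(X)$ induces an automorphism $f_g$ of $X\times\widehat X$.
\item The kernel of the homomorphism $g\mapsto f_g$ is $\z\times(X\times\widehat X)(k)$.
\item The Fourier-Mukai kernel of $g$ is a shifted sheaf.
\end{itemize}
The product polarization identifies $X\times\widehat X$ with $E\otimes\z^4$. We choose its sign so that tensoring with a line bundle of symmetric integral matrix $B$ acts by $(u,v)\mapsto(u,v+Bu)$.

\begin{defn}
Let $\GG$ be the group, under convolution, of isomorphism classes of kernels on $X\times X$, equivariant for the diagonal action of $\mu$, whose underlying functor $g$ is an autoequivalence with $f_g\in\Sp(4,\z)$. It acts on both $\Db(X)$ and $\Db(Y)$, compatibly with the forgetful functor.
\end{defn}

\begin{lem}\label{group}
The homomorphism $\GG/\z\to\Sp(4,\z)$ is surjective with finite kernel. In particular, $\GG/\z$ has finite abelianization.
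\end{lem}

\begin{proof}
Consider the Fourier-Mukai transform, and the tensor products with the pull-backs of $\mcal O_E(0)$ along the two projections and the sum $X\to E$. Their matrices generate $\Sp(4,\z)$. Their kernels are simple $\mu$-invariant sheaves, which are linearizable since $\mu$ is cyclic. Up to shift, an element of the kernel of the homomorphism is given by a $\mu$-fixed point of $X\times\widehat X$ and a linearization. There are finitely many of these. Finally, $\Sp(4,\z)$ has finite abelianization.
\end{proof}

Let $L_\infty=0\oplus\mathbf R^2\subset\mathbf R^4$. The Lagrangian planes transversal to $L_\infty$ are the graphs of symmetric matrices. Given pairwise transversal Lagrangian planes $L_1,L_2,L_3$, move $L_3$ to $L_\infty$ by $\Sp(4,\mathbf R)$, and let $B_1,B_2$ be the matrices of the other two. Put
\[
\tau(L_1,L_2,L_3)=\text{the number of negative eigenvalues of }B_2-B_1 .
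\]
This is well defined and locally constant. For $g\in\GG$, put $L(g)=f_g(L_\infty)$. By Lemma \ref{group}, the planes $L(g)$ are all the rational Lagrangian planes, so they are dense in the Lagrangian Grassmannian.

\begin{prop}\label{index}
For $g,h\in\GG$ with $L(g),L(h)$ transversal, there is an integer $\iota(g,h)$ with the following properties.
\begin{enumerate}
\item For $N\gg0$, the space $\Hom^*_Y(g(T\otimes\mcal L^N),h(T\otimes\mcal L^N))$ is non-zero and concentrated in degree $\iota(g,h)$.
\item If $L(g_1),L(g_2),L(g_3)$ are pairwise transversal, then
\[
\iota(g_1,g_2)+\iota(g_2,g_3)-\iota(g_1,g_3)=\tau(L(g_1),L(g_2),L(g_3)).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The kernel of $g^{-1}h$ has the form $K[-\kappa]$ for a sheaf $K$. If $f_{g^{-1}h}(a,\alpha)=(b,\beta)$, then the translate of $K$ by $(a,b)$ is the tensor product of $K$ with a line bundle. By transversality, the points $(a,b)$ cover $X\times X$. So $K$ is locally free. Put $\iota(g,h)=\kappa+2$. This is the only degree in which $\Hom_X^*(g\mcal O_x,h\mcal O_y)$ is non-zero, for any points $x,y$.

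(1) The space is non-zero, because both objects generate $\Db(Y)$. It is the $\mu$-invariant part of
\[
H^*(X\times X,\mcal V\otimes(\mcal L^N\boxtimes\mcal L^{-N}))[-\kappa]
\]
for a vector bundle $\mcal V$ independent of $N$. For $N\gg0$, relative Serre vanishing for the second projection shows that this cohomology vanishes above degree $2$. Serre duality and the first projection show that it vanishes below degree $2$.

(2) We may assume $g_3=1$. For $i=1,2$, write $g_i\mcal O_x=F_i[-\kappa_i]$ with a vector bundle $F_i$, and let $L(g_i)$ be the graph of $B_i$. Then $\iota(g_i,1)=-\kappa_i$. The object $\mcal O_x$ is fixed by $\widehat X$, so $F_i$ is fixed by the abelian subvariety of $X\times\widehat X$ defined by $L(g_i)$. That is, $F_i$ is semi-homogeneous of slope $B_i$, and $F_1^\vee\otimes F_2$ is semi-homogeneous of slope $B_2-B_1$.

Such a bundle is filtered by direct images of line bundles under isogenies, all of the same slope \cite[\S\S5, 6]{Mu1}. By the index theorem for non-degenerate line bundles \cite[\S16]{Mum}, its cohomology lies in degree $\tau$. Hence $\iota(g_1,g_2)=\kappa_2-\kappa_1+\tau$.
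\end{proof}

\section{Construction of an invariant tilting subcategory}\label{sec:tensor}

From now on, $Q_0$ and the orientation of $\hyp$ are those of Proposition \ref{fuchsian}. It gives a surface group of finite index in $W$, a representation $\rho$ of this group in $\Sp(4,\z)$, and an equivariant map $\Lambda$ from the circle at infinity $\partial\hyp$ to the Lagrangian planes. Distinct points have transversal images, and
\begin{equation}\label{maslov}
\tau(\Lambda\xi_1,\Lambda\xi_2,\Lambda\xi_3)=
\begin{cases}0&\text{if }\xi_1,\xi_2,\xi_3\text{ are in clockwise order,}\\2&\text{otherwise.}\end{cases}
\end{equation}

The tiles are quadrilaterals in a simply connected surface. So we can colour the vertices black and white, with the two ends of each edge of different colours. By Lemmas \ref{group} and \ref{split}, there is a surface group $\Gamma$ of finite index in $W$ which preserves the colours, and on which $\rho$ lifts to a homomorphism $\Gamma\to\GG/\z$. Let $g_\gamma\in\GG$ represent the image of $\gamma$. The group $\Gamma$ acts freely on the edges, vertices and tiles, with finitely many orbits.

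Orient each edge $e$ from black to white, and let $\xi(e)\in\partial\hyp$ be the forward end of the geodesic containing it. For $\xi,\xi'\in\partial\hyp$, we denote by $(\xi,\xi')$ the open clockwise arc from $\xi$ to $\xi'$.

\begin{lem}\label{order}
The following hold.
\begin{enumerate}
\item For each tile $Q$, the points $\xi(e_1(Q)),\dots,\xi(e_4(Q))$ are distinct and in clockwise order.
\item For each vertex, the points $\xi(a_1),\dots,\xi(a_4),\xi(b_1),\dots,\xi(b_4)$ are distinct and in clockwise order.
\item We can choose $\Gamma$-equivariantly, for each tile $Q$, a point
\[
\xi(Q)\in\big(\xi(e_2(Q)),\xi(e_3(Q))\big)\cap\big(\xi(e_4(Q^*)),\xi(e_1(Q^*))\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(2) The points are the ends of the eight rays along the edges if the vertex is black, and of the opposite rays if it is white.

(1) Let $v_1,v_2,v_3,v_4$ be the vertices of $Q$ in counterclockwise order, with $v_1,v_3$ black. The two diagonals, extended to infinity, cut $\partial\hyp$ into four arcs. Denote by $I_{ij}$ the arc between the ends beyond $v_i$ and beyond $v_j$. The sides $v_1v_2$, $v_3v_2$, $v_3v_4$, $v_1v_4$ have their forward ends in $I_{23}$, $I_{12}$, $I_{41}$, $I_{34}$, respectively. These arcs are in clockwise order.

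(3) Take the diagonal through $f=f(Q)$ and the opposite vertex of $Q$. Let $\xi(Q)$ be its end beyond $f$ if $f$ is black, and its other end if $f$ is white. By the description in (1), this point lies in the first arc. The diagonal continues through $f$ into $Q^*$, which is the image of $Q$ under the half-turn about $f$. So the point lies in the second arc, by the description in (2).
\end{proof}

For each edge or tile $x$, we choose $g_x\in\GG$ such that $g_\gamma g_x$ is a shift of $g_{\gamma x}$ for all $\gamma\in\Gamma$. We choose them on representatives of the orbits so that $L(g_x)$ is close to $\Lambda\xi(x)$, in the following sense. For each tile $Q$, consider the finite set consisting of $Q$, $Q^*$, their sides, and the edges at $f(Q)$. We require that members $x$ of this set with distinct points $\xi(x)$ have transversal planes $L(g_x)$, and that \eqref{maslov} holds for triples of such planes. These are finitely many open conditions modulo $\Gamma$, so the choice is possible.

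Write $\iota(x,y)=\iota(g_x,g_y)$. By Proposition \ref{index} (2), for such a triple we have
\begin{equation}\label{defect}
\delta(x,y,z):=\iota(x,y)+\iota(y,z)-\iota(x,z)=
\begin{cases}2&\text{if }\xi(z)\in(\xi(x),\xi(y)),\\0&\text{otherwise.}\end{cases}
\end{equation}
By Lemma \ref{order}, $\iota$ is additive along the paths $p_Q$ and $r_Q$.

For an arrow $\alpha:e\to e'$, put $\epsilon(\alpha)=1$ if $e$ has level $2$, and $\epsilon(\alpha)=0$ otherwise. Define
\[
d(\alpha)=\epsilon(\alpha)-2\iota(e,e').
\]

\begin{lem}
The function $d$ satisfies \eqref{face}.
\end{lem}

\begin{proof}
Each of the four paths at $f=f(Q)$ has $\epsilon=1$, so $\partial\epsilon=0$. By \eqref{defect},
\begin{multline*}
\iota(a_1,a_4)+\iota(b_1,b_4)-\iota(b_1,a_4)-\iota(a_1,b_4)\\
=\delta(a_1,a_4,Q)+\delta(b_1,b_4,Q)-\delta(b_1,a_4,Q)-\delta(a_1,b_4,Q).
\end{multline*}
As $\xi(Q)\in(\xi(b_4),\xi(a_1))$, the right hand side is $0+0-2-0$. Hence $\partial d(f)=4$.
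\end{proof}

Let $\mcal B$ be the category of Section \ref{sec:square} for this function $d$, and put
\[
\mcal C=\per(\mcal B\otimes R\otimes R).
\]
Put $T_x=g_x(T\otimes\mcal L^N)$. We take $N$ so large that Proposition \ref{index} (1) applies to all the transversal pairs above, which form finitely many orbits. At each vertex $f$, order the two marked tiles $(Q,Q^*)$ in a $\Gamma$-equivariant way. Define
\[
\Delta_e=e\boxtimes T_e\boxtimes T_e,\qquad\Delta_f=f\boxtimes T_Q\boxtimes T_{Q^*}.
\]
Each $T_x$ is a tilting object of $\Db(Y)$, so the $\Delta_v$ $(v\in V)$ generate $\mcal C$.

\begin{prop}\label{degrees}
After shifting the objects $\Delta_f$, the following holds. Let $v\neq w$ and $H^*\mcal B(v,w)\neq0$. Then $\Hom^*(\Delta_v,\Delta_w)$ is non-zero and concentrated in a single degree. This degree is $1$ if
\[
\lev v\in\{1,2\},\ \lev w\in\{3,4\}\qquad\text{or}\qquad\lev v\in\{3,4\},\ \lev w=5,
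\]
and it is $0$ otherwise.
\end{prop}

\begin{proof}
We use the K\"unneth formula. For a path $p:e\to e'$ in a tile, the degree is $d(p)+2\iota(e,e')=\epsilon(p)$, as claimed.

For a side $e$ of $Q$ or $Q^*$, the degree of $\Hom^*(\Delta_e,\Delta_f)$ is
\[
m(e)=|y_e|+\iota(e,Q)+\iota(e,Q^*).
\]
For an arrow $\alpha:e\to e'$ of $Q$, the first formula in \eqref{ydeg} gives
\[
m(e)-m(e')=\epsilon(\alpha)-\delta(e,e',Q)-\delta(e,e',Q^*).
\]
By Lemma \ref{order} (3), we have $\delta(e,e',Q)=2\epsilon(\alpha)$ and $\delta(e,e',Q^*)=0$. So $m(e)-m(e')=-\epsilon(\alpha)$. The same holds for the arrows of $Q^*$.

The second formula in \eqref{ydeg} gives
\[
m(b_1)-m(b_4)=1-2-\delta(b_1,b_4,Q)-\delta(b_1,b_4,Q^*)=-1,
\]
since $\xi(Q)\in(\xi(b_4),\xi(a_1))$ and $\xi(Q^*)\in(\xi(a_4),\xi(b_1))$. Here $b_1=e_1(Q)$ and $b_4=e_4(Q^*)$. Thus $m$ takes one value on the sides of $Q$ and $Q^*$ of levels $1$ and $2$, and a value larger by one on those of levels $3$ and $4$. Shift $\Delta_f$ so that these values are $0$ and $1$.
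\end{proof}

\begin{thm}\label{tilting}
There are objects $P_v$ $(v\in V)$ generating $\mcal C$, and a homomorphism $\gamma\mapsto H_\gamma$ from $\Gamma$ to the image of $\WW\times\GG\times\GG$ in the group of autoequivalences of $\mcal C$, such that
\[
\Hom^n(P_v,P_w)=0\ \ (n\neq0),\qquad H_\gamma P_v\simeq P_{\gamma v}.
\]
The $P_v$ are related to the $\Delta_v$ as in Lemma \ref{universal}.
\end{thm}

\begin{proof}
By Proposition \ref{degrees}, the $\Delta_v$ satisfy the assumptions of Lemma \ref{universal}. Let $P_v$ be the resulting objects.

For $\gamma\in\Gamma$, take $F_\gamma\in\WW$ over $\gamma$, by Theorem \ref{base}. The autoequivalence $F_\gamma\boxtimes g_\gamma\boxtimes g_\gamma$ sends $\Delta_v$ to $\Delta_{\gamma v}[n_v]$ for some integer $n_v$. The degrees in Proposition \ref{degrees} depend only on the levels, and $\mcal B$ is connected. So $n_v$ does not depend on $v$. Let $H_\gamma$ be the shift of this autoequivalence with $H_\gamma\Delta_v\simeq\Delta_{\gamma v}$.

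The autoequivalences $H_\gamma H_{\gamma'}$ and $H_{\gamma\gamma'}$ differ by a shift, because this is true in each tensor factor. They agree on the $\Delta_v$, so the shift is zero. Finally, Lemma \ref{universal} (3) gives $H_\gamma P_v\simeq P_{\gamma v}$.
\end{proof}

\section{Calabi-Yau algebras with torus actions}\label{sec:main}

\begin{thm}\label{main}
For arbitrarily large $h$, there is a connected finite dimensional $k$-algebra $A$ of finite global dimension such that $(DA)^{\lten_A\ell}\simeq A[5\ell]$ in the derived category of bimodules, $\Out(A)$ contains $(k^\times)^{2h}$, and $\dim_k\HH^1(A)\geq2h$.
\end{thm}

\begin{proof}
Let $\mcal A\subset\mcal C$ be the full subcategory on representatives of the indecomposable summands of the $P_v$. It is a tilting subcategory, so $\mcal A$ and $\mcal B\otimes R\otimes R$ are derived Morita equivalent \cite{Ke}. It is locally bounded by Lemma \ref{universal} (2). We verify the assumptions of Lemma \ref{descent} in the following steps.

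\smallskip\noindent
Step 1. The simple $\mcal A$-modules are perfect.

Let $Z$ be a simple module. The space $\bigoplus_v\Hom^*(P_v,Z)$ is finite dimensional. By Lemma \ref{universal} (1), so is $\bigoplus_v\Hom^*(\Delta_v,Z)$. Hence $Z$ corresponds to a dg module over $\mcal B\otimes R\otimes R$ with finite dimensional total cohomology. Filtering by levels, we see that it is built from finitely many external products of a simple $\mcal B$-module and a finite dimensional $R\otimes R$-module. These are perfect.

\smallskip\noindent
Step 2. The centre of $\mcal A$ is $k$, and $(D\mcal A)^{\lten\ell}\simeq\mcal A[5\ell]$.

As $R$ has a finite projective bimodule resolution, we have $\HH^*(\mcal A)=\HH^*(\mcal B)\otimes\HH^*(R)\otimes\HH^*(R)$. Its degree zero part is $k$, by Lemma \ref{rigid} and Proposition \ref{bundle}. By Theorem \ref{base} and \eqref{serreY}, the $\ell$-th power of the Serre bimodule is the shift by $\ell+2\ell+2\ell$.

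\smallskip\noindent
Step 3. The group $\Gamma$ acts freely on the objects of $\mcal A$, with finitely many orbits.

The $H_\gamma$ preserve $\add\mcal A$. So they correspond to bimodules concentrated in degree zero, namely those of the induced autoequivalences of $\mcal A$. There are finitely many orbits since $V/\Gamma$ is finite. An object of $\mcal A$ is a summand of only finitely many $P_v$, and $\Gamma$ acts freely on $V$. Hence its stabilizer is finite, and so trivial.

\smallskip\noindent
Step 4. The character $\chi$ has finite order on $\Gamma$.

By Step 2, the character $\chi$ of Definition \ref{chi} is defined on all autoequivalences of $\mcal C$, and thus on $\WW\times\GG\times\GG$. Its square is trivial on shifts, so it factors through $W\times(\GG/\z)\times(\GG/\z)$. This group has finite abelianization by \eqref{abel} and Lemma \ref{group}.

\smallskip
Replace $\Gamma$ by any subgroup of finite index in the kernel of $\chi$. It is a surface group, and its genus $h$ can be made arbitrarily large. Since $\Gamma^{\mathrm{ab}}\simeq\z^{2h}$, Lemma \ref{descent} gives the result.
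\end{proof}

\begin{cor}
The algebras $A$ of Theorem \ref{main} have the following properties.
\begin{enumerate}
\item Each functorially finite thick subcategory of $\Db(\fmod A)$ is a vertex of an $l$-gon of recollements with $l\mid2\ell$.
\item The trivial extension algebra of $A$ is periodic.
\item If $\operatorname{char}k\neq2$, then $A$ is $10$-representation-finite, with $10$-cluster tilting module $A\oplus DA$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) is \cite[Proposition 2.5]{IKM}. (2) holds for every fractionally Calabi-Yau algebra of finite global dimension over $k$ \cite[Theorem 1.3]{CDIM}. (3) By \cite[\S3.2]{CIM}, a twisted $(m/2)$-Calabi-Yau algebra of finite global dimension with $m\geq1$ is $m$-representation-finite, with cluster tilting module $A\oplus DA$.
\end{proof}

Let $\widehat A$ be the repetitive category of $A$, with Nakayama automorphism $\nu_{\widehat A}$. Assume that $A$ is fractionally Calabi-Yau of finite global dimension. By \cite[Theorems 1.3, 1.4]{CDIM}, the orbit algebra $\widehat A/G$ is twisted periodic for every admissible group $G$, and it is periodic if $G$ contains a positive power of $\nu_{\widehat A}$. The last assumption cannot be dropped.

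\begin{cor}\label{periodicity}
Assume that $k$ is not algebraic over a finite field. Let $A$ be as in Theorem \ref{main}, let $\phi$ be an automorphism of infinite order in $\Out(A)$, and let $\widehat\phi$ be the induced automorphism of $\widehat A$. Then $\Pi=\widehat A/\langle\nu_{\widehat A}\widehat\phi\rangle$ is twisted periodic but not periodic.
\end{cor}

\begin{proof}
Such a $\phi$ exists, since $k^\times$ is not a torsion group. The algebra $\Pi$ is connected and graded, and its stable category of graded modules is $\underline{\fmod}\,\widehat A\simeq\Db(\fmod A)$. Under this equivalence $\nu_{\widehat A}$ acts as $\nu[1]$. The functor $\Phi$ induced by $\widehat\phi$ commutes with it, and acts on $\add A$ as $\phi$.

Suppose that $\Pi$ is periodic. Then it is graded periodic \cite[Proposition 3.8]{CDIM}. So $[-N]\simeq(\nu[1]\Phi)^a$ for some $N>0$ and some integer $a$, which is necessarily non-zero. Taking $\ell$-th powers, we see that $\Phi^{a\ell}$ is a shift. It fixes the object $A$, so it is isomorphic to the identity. Hence $\phi^{a\ell}$ is inner, a contradiction.
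\end{proof}

\section{Appendix}

We first construct the Fuchsian group.

\begin{prop}\label{fuchsian}
There is a convex quadrilateral $Q_0\subset\hyp$ with angle sum $\pi$ for which the following exist:
\begin{enumerate}
\item a surface group $\Gamma_1$ of finite index in $W$, and a homomorphism $\rho:\Gamma_1\to\Sp(4,\z)$;
\item a $\rho$-equivariant map $\Lambda$ from $\partial\hyp$ to the Lagrangian planes of $\mathbf R^4$, which sends distinct points to transversal planes and satisfies \eqref{maslov} for one of the two orientations of $\hyp$.
\end{enumerate}
\end{prop}

\begin{proof}
Cut the regular right-angled hexagon along the line through the midpoints of two opposite sides. Each half is a right-angled pentagon, whose sides are mirrors of the $(2,4,6)$ triangle group. Let $W$ be the group generated by the half-turns about the vertices of this pentagon. Then $\hyp/W$ is the double of the pentagon, a sphere with five cone points of angle $\pi$. Cut it along the four segments, in one copy of the pentagon, which join one vertex to the others. The result is a convex quadrilateral $Q_0$ with angle sum $\pi$, and the midpoints of its sides are the other four cone points. So $W$ is the group of Section \ref{sec:square}.

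By Takeuchi \cite{Ta}, the $(2,4,6)$ triangle group is arithmetic. It is commensurable with the norm one group of an order in the quaternion algebra $\mcal Q$ over $\mathbf Q$ of discriminant $6$. Hence so is $W$.

Choose $u\in\mcal Q$ of trace zero with $u^2<0$. The form $(x,y)\mapsto\operatorname{tr}(xu\bar y)$ on $\mcal Q$ is symplectic, and is invariant under left multiplication by elements of norm one. A subgroup of finite index of the norm one group preserves the lattice spanned by a rational symplectic basis. Taking it torsion-free and contained in $W$, we obtain (1).

Over $\mathbf R$ we have $\mcal Q\otimes\mathbf R=M_2(\mathbf R)=\mathbf R^2\otimes\mathbf R^2$. The form becomes $\det\otimes q$ for a symmetric form $q$, which is definite because $u^2<0$. For $\xi\in\partial\hyp=\mathbf P^1(\mathbf R)$, put $\Lambda\xi=\xi\otimes\mathbf R^2$. This map is $\mathrm{SL}_2(\mathbf R)$-equivariant. In suitable symplectic coordinates, $\Lambda\infty=L_\infty$, and $\Lambda t$ is the graph of the scalar matrix $\pm t$, with a fixed sign. So $\tau(\Lambda t_1,\Lambda t_2,\Lambda\infty)$ is $0$ or $2$ according to the sign of $t_2-t_1$. This proves (2).
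\end{proof}

\begin{lem}\label{split}
An extension of a surface group by a finite group $K$ splits over a subgroup of finite index.
\end{lem}

\begin{proof}
The centralizer of $K$ has finite index, and is a central extension of a surface group $\Gamma'$ by the centre $Z$ of $K$. Its class lies in $H^2(\Gamma',Z)\simeq Z$. Restriction to a subgroup of index $|Z|$ multiplies this class by $|Z|$, and so kills it.
\end{proof}

The proof of the last statement uses a simple case of the special McKay correspondence \cite{IU}. We include the local argument, as we work in arbitrary characteristic.

\begin{prop}\label{bundle}
The stack $Y$ has a tilting bundle $T$. The algebra $R=\End(T)$ has finite global dimension and centre $k$.
\end{prop}

\begin{proof}
Step 1. A rational surface.

Let $\pi:\widetilde X\to X$ be the blow-up of the finitely many points with non-trivial stabilizer, and $q:\widetilde X\to Z=\widetilde X/\mu$ the quotient map. A stabilizer of order $m\leq4$ acts on the tangent space by scalars. So $Z$ is smooth, and the corresponding exceptional curve $C\subset Z$ has $C^2=-m$. We have $K_Z\equiv-\sum(1-2/m)C$, and $m\geq3$ at the origin. Hence $Z$ has no pluricanonical forms. Moreover $H^1(Z,\mcal O)=H^1(X,\mcal O)^\mu=0$. By Castelnuovo's criterion $Z$ is rational, and so it has a tilting bundle $T_Z$ \cite{HP}.

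\smallskip\noindent
Step 2. A stable $t$-structure.

Consider $\Psi=\mathbf R\pi_*q^*:\Db(Z)\to\Db(Y)$. Its full faithfulness and the orthogonal of its image can be determined \'etale locally over $X/\mu$. It is an equivalence away from the special points.

Near a special point, $Y$ is $[\mathbf A^2/\mu_m]$, and $Z$ is the total space of $\mcal O_{\mathbf P^1}(-m)$. The latter has the tilting bundle $\mcal O\oplus\mcal O(-1)$. Its image under $\Psi$ is the sum of the line bundles given by two consecutive characters of $\mu_m$. This sum has no higher self-extensions. The endomorphism algebras agree, because they are reflexive and agree outside the point. Thus $\Psi$ is fully faithful. The right orthogonal of its image is generated by the simple sheaves at the special points with the remaining $m-2$ characters.

Applying $S_Y^{-1}$, we see that the left orthogonal is generated by $m-2$ simple sheaves with consecutive characters at each special point. They are exceptional. For $m=4$, the two sheaves at a point have only an $\Ext^1$ between them, in one direction.

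\smallskip\noindent
Step 3. A tilting bundle.

After tensoring $T_Z$ with a sufficiently ample line bundle, $\Psi T_Z$ is a torsion-free sheaf. It has local projective dimension at most one, so its Ext groups with values in the simple sheaves lie in degrees $0$ and $1$. Give $\Psi T_Z$ level $1$, and the generators of the left orthogonal levels $2$ and $3$. Lemma \ref{universal} then produces a tilting object $T_0$. It is an iterated extension of sheaves, hence a sheaf.

For $N\gg0$, the sheaves $T_0\otimes\mcal L^N\otimes\alpha$ $(\alpha\in\widehat X)$ have no higher cohomology. So the equivariant Fourier-Mukai transform $T$ of $T_0\otimes\mcal L^N$ is a vector bundle, and it is a tilting object.

\smallskip\noindent
Step 4. The algebra $R$.

It has finite global dimension, because $Y$ is smooth and proper and the order of $\mu$ is invertible in $k$. A central element $z$ of $R$ defines an endomorphism of the identity functor of $\Db(Y)$. Subtracting a scalar, we may assume that it vanishes on $\mcal O_Y$. It then vanishes on the structure sheaf of each free orbit, which is a quotient of $\mcal O_Y$. By naturality, $z:T\to T$ vanishes on the general fibre of $T$. Hence $z=0$.
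\end{proof}

\begin{thebibliography}{CDIM}

\bibitem[AP]{AP} C. Amiot, P.-G. Plamondon, \emph{Skew-group $A_\infty$-categories as Fukaya categories of orbifolds}, arXiv:2405.15466.

\bibitem[BSW]{BSW} S. Barmeier, S. Schroll, Z. Wang, \emph{Partially wrapped Fukaya categories of orbifold surfaces}, arXiv:2407.16358.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[CDIM]{CDIM} A. Chan, E. Darp\"o, O. Iyama, R. Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi-Yau algebras}, arXiv:2012.11927.

\bibitem[CIM]{CIM} A. Chan, O. Iyama, R. Marczinzik, \emph{Fractionally Calabi-Yau algebras and cluster tilting}, arXiv:2604.19582.

\bibitem[DKS]{DKS} T. Dyckerhoff, M. Kapranov, V. Schechtman, \emph{$N$-spherical functors and categorification of Euler's continuants}, arXiv:2306.13350.

\bibitem[En]{En} H. Enomoto, \emph{A counterexample to the periodicity conjecture for finite-dimensional algebras}, arXiv:2609.09732.

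\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov, M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017), 247--318.

\bibitem[HLS]{HLS} D. Halpern-Leistner, I. Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. 303 (2016), 1264--1299.

\bibitem[HI]{HI} M. Herschend, O. Iyama, \emph{$n$-representation-finite algebras and twisted fractionally Calabi-Yau algebras}, Bull. Lond. Math. Soc. 43 (2011), 449--466.

\bibitem[HP]{HP} L. Hille, M. Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014), 625--644.

\bibitem[IU]{IU} A. Ishii, K. Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. 67 (2015), 585--609.

\bibitem[IKM]{IKM} O. Iyama, K. Kato, J. Miyachi, \emph{Polygon of recollements and $N$-complexes}, arXiv:1603.06056.

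\bibitem[IL]{IL} O. Iyama, B. Lerner, \emph{Tilting bundles on orders on $\mathbb P^d$}, Israel J. Math. 211 (2016), 147--169.

\bibitem[Ke]{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem[LP]{LP} Y. Lekili, A. Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. 376 (2020), 187--225.

\bibitem[Mu1]{Mu1} S. Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. 18 (1978), 239--272.

\bibitem[Mu2]{Mu2} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem[Mum]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Or]{Or} D. Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002), 569--594.

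\bibitem[Po]{Po} A. Polishchuk, \emph{Abelian varieties, theta functions and the Fourier transform}, Cambridge University Press, 2003.

\bibitem[Ta]{Ta} K. Takeuchi, \emph{Commensurability classes of arithmetic triangle groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 201--212.

\end{thebibliography}

\end{document}
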